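# The Electric-Flux Cutoff Needed to Simulate the Schwinger Model in the Continuum Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor network and quantum simulations of lattice gauge theories usually keep only electric fluxes up to a cutoff Λ. In this manuscript, the growth of Λ required by the continuum limit is determined for the Schwinger model. There is a sharp threshold at

$$\Lambda=\frac{\sqrt2}{\pi}\,\ln\frac1{ag},$$

where $a$ is the lattice spacing and $g$ the coupling. Above it, the error of the vacuum energy density vanishes uniformly in the volume, and at fixed physical volume so do the errors of the low-lying spectrum and of the real-time evolution. Below it, the energy error diverges with an exponent that is found exactly, and the truncated vacuum becomes orthogonal to all low-energy states of the full theory. The same threshold fixes the largest background field that the truncated model can screen. The results hold for any fixed fermion mass and topological angle, and no spectral gap is assumed.

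## 1 Introduction

Tensor networks and quantum simulators give access to regimes of lattice gauge theories that are closed to Monte Carlo sampling, as reviewed in [1]. Both need a finite local Hilbert space, whereas a link of the Kogut–Susskind Hamiltonian [2] carries infinitely many flux states. The usual remedy is to discard fluxes larger than Λ. Continuum predictions then depend on knowing how fast Λ has to grow as the lattice is refined.

The evidence collected in [1] comes mainly from the Schwinger model. Buyens et al. [3] found that large fluxes have very small weight, and the review concludes that the decay persists towards the continuum and that Λ = 3 is adequate in practice. Fast convergence was later seen for quantum links [4] and in real time [5]. These studies are numerical.

The rigorous framework of Tong et al. [6] certifies a cutoff that, for this model, grows at least linearly in $1/a$ at fixed physical time. The perturbative factorial estimates of Ciavarella et al. [7] apply once the electric level spacing exceeds the hopping amplitude, which requires fluxes of order an inverse power of $ag$. Fang and Tong [8] obtained much better sufficient cutoffs for pure U(1) theory in two or more spatial dimensions. Liang and Qian [9] proved matching upper and lower bounds for pure U(1) theory on a fixed lattice as the tolerance tends to zero. None of these works identifies the cutoff that is both necessary and sufficient as $a\to0$.

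That question is settled here, to leading order, for the Schwinger model. The guiding picture comes from random surfaces. Bosonisation suggests that the flux behaves like a two-dimensional Gaussian free field, and the cutoff like a pair of hard walls. For that field, the maximum and the repulsion from a wall were determined in [10], and the mass generated by two walls in [11,12]. These theorems do not apply to the interacting lattice fermions and are not used below. The proofs borrow chessboard estimates [13], the FKG inequality [14], operator bosonisation [15] and the multiscale second moment method [16].

First, the model and the results are stated. Then, after some tools are collected, a Gaussian bound on the flux and a lower bound on the repulsion from the cutoff are derived. Finally, the two are combined.

## 2 Lattice field theory background and results

### 2.1 The truncated Schwinger model

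Consider staggered fermions of mass $m$ on a ring of $N$ sites, with $N$ a multiple of 4, in a background field $\alpha=\theta/2\pi$. Set

$$\gamma=ag,\qquad \mu=2am,\qquad \ell=\ln(1/\gamma),\qquad c_*=\sqrt2/\pi .$$

Gauss' law expresses the occupations through the integer fluxes,

$$\nu_n=L_n-L_{n-1}+\tfrac12\big(1-(-1)^n\big)\in\{0,1\}.$$

Physical basis states are therefore the flux configurations with $L_{\rm even}-L_{\rm odd}\in\{0,1\}$ on neighbouring links. After a Jordan–Wigner transformation, a unitary $e^{i\sum\vartheta_nL_n}$ removes all hopping phases, including the boundary sign. The Hamiltonian (1) of [1], multiplied by $2a$, becomes

$$H=H_0+\gamma^2\sum_n(L_n+\alpha)^2,\qquad H_0=-A+\mu S. \tag{1}$$

Here $S=\sum_n(-1)^n\nu_n=2\sum_n(-1)^nL_n-N/2$. The matrix $A$ has entry 1 between configurations that differ by one unit on one link, and 0 otherwise. The physical Hamiltonian in units of $g$ is $H/2\gamma$.

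*Truncating the gauge field.* Let $P_\Lambda$ project on configurations with all $|L_n|\le\Lambda$, and let $H^\Lambda$ be the compression of $H$ to its range. The ground energies are $E$ and $E^\Lambda$. Both ground states are unique and positive by the Perron–Frobenius theorem.

*Symmetries.* $H_0$ is invariant under $L\to L+1$ and under $L_n\to-L_{n+1}$. Define

$$\bar L=\frac1N\sum_nL_n,\qquad X_n=L_n-\frac{(-1)^n}4-\bar L .$$

Since $X_n-X_{n-1}=\nu_n-\frac12$ and $\sum_nX_n=0$, the field $X$ depends only on the occupations.

*Conventions.* Throughout, $N\ge1/\gamma$ and $|m|\le\kappa g$ with $\kappa$ fixed. Also $|\alpha|\le\kappa$, except in Theorem 3. Constants $C$ may depend on $\kappa$ and on other fixed parameters, but not on $\gamma$, Λ or the size of a ring.

### 2.2 Results

Let $\varepsilon_\Lambda=(E^\Lambda-E)/N$. The error of the physical energy density is $g^2\varepsilon_\Lambda/2\gamma^2$.

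**Theorem 1 (vacuum energy).** For every $\delta>0$ there is $\Lambda_0$ such that, for small $\gamma$ and all $N\ge1/\gamma$,

$$e^{-(\sqrt2\pi+\delta)\Lambda}\le\varepsilon_\Lambda\le e^{-(\sqrt2\pi-\delta)\Lambda}\qquad\text{if }\ \Lambda_0\le\Lambda\le(c_*-\delta)\ell, \tag{2}$$

$$\varepsilon_\Lambda\le e^{-(1-\delta)\pi^2\Lambda^2/\ell}\qquad\text{if }\ c_*\ell\le\Lambda\le\gamma^{-1/3}. \tag{3}$$

If $\Lambda/\ell\to c>0$, the physical error therefore diverges as $\gamma^{\sqrt2\pi c-2+o(1)}$ for $c<c_*$. For $c>c_*$ it is at most $\gamma^{\pi^2c^2-2-o(1)}$ and vanishes.

**Theorem 2 (spectrum, dynamics and states).** Let $\gamma\to0$ with $N\gamma$ bounded and $\Lambda/\ell\to c>0$. Fix $B<\infty$.

(i) If $c>c_*$, then for some $\delta>0$

$$\big\|e^{-(H-E)/\gamma}-e^{-(H^\Lambda-E)/\gamma}P_\Lambda\big\|\le\gamma^\delta . \tag{4}$$

Every level of $H$ below $E+B\gamma$ is reproduced by $H^\Lambda$ up to $o(\gamma)$. Moreover $\|e^{-itH}\psi-e^{-itH^\Lambda}P_\Lambda\psi\|\to0$, uniformly for $|t|\le B/\gamma$ and unit vectors with $\langle H\rangle_\psi\le E+B\gamma$.

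(ii) If $c<c_*$, then $(E^\Lambda-E)/\gamma\to\infty$. The overlap of the ground state of $H^\Lambda$ with unit vectors satisfying $\langle H\rangle_\psi\le E+B\gamma$ tends to zero uniformly.

Thus the failure below threshold is not repaired by subtracting the vacuum energy. It also appears in the response to a background field. Using the shifted vacua $L\to L\pm1$ as trial states shows that the full theory always screens, $|\langle\bar L\rangle+\alpha|\le\frac12$.

**Theorem 3 (screening).** Let $\gamma\to0$ with $\Lambda/\ell\to c>0$, $\alpha/\ell\to\alpha_0$ and any $N\ge1/\gamma$. In the ground state of $H^\Lambda$,

$$\langle\bar L\rangle/\ell\ \to\ -\operatorname{sgn}(\alpha_0)\,\min\{|\alpha_0|,\ (c-c_*)_+\}.$$

The usable range of the truncated field is therefore $(\Lambda-c_*\ell)_+$ and not Λ.

## 3 Tools from statistical mechanics

### 3.1 Free fermions

On a half-filled ring of even length $R$, the operator $-A$ acting on occupations is the XX chain. Its modes have energies $-2\cos k$, with $k=\pi/2+2\pi r/R$ and $r\in\mathbb Z+\frac12$. The Fermi sea $\mathcal F$ has energy

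$$e_R=-2/\sin(\pi/R)\in[-2R/\pi-C/R,\ -2R/\pi].$$

With the mass term, the energies are $\pm(4\cos^2k+\mu^2)^{1/2}$. Each modulus exceeds $2|\cos k|$ by at most $\min\{|\mu|,\mu^2/4|\cos k|\}$. Summing over the modes gives

$$-A+\mu S\ge e_R-CR\mu^2\ln\big(2+\min\{R,1/|\mu|\}\big), \tag{5}$$

$$\ln\operatorname{Tr}e^{-\tau(-A+\mu S)}\le 2\tau R/\pi+C+C\mu^2R^2\ln R\qquad(R/4\le\tau\le R). \tag{6}$$

To a flux state $\psi$ associate the occupation state $\tilde\psi(\nu)=(\sum_{L\mapsto\nu}|\psi(L)|^2)^{1/2}$. It has the same distribution of $\nu$, and $\langle A\rangle_{\tilde\psi}\ge\langle A\rangle_\psi$ by Cauchy–Schwarz. Hence (5) also holds on flux states.

**Lemma 1.** For small $\gamma$, $H_0\ge N(-2/\pi-C\gamma^2\ell)$ and $E\le N(-2/\pi+C\gamma^2\ell)$.

*Proof.* The first bound is (5). For the second, let $\phi(\nu)$ be the ground state of $-A+\gamma S$, and take $\psi(L)=\phi(\nu)\chi(\bar L)$ with $\chi(u)=\cos(\pi u/2)1_{|u|\le1}$. This state is normalised because $\sum_{j\in\mathbb Z}\chi(u+j)^2=1$. A hop changes $\bar L$ by $1/N$, so $\langle H_0\rangle_\psi\le\langle H_0\rangle_\phi+C/N$.

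With $\omega_k=(4\cos^2k+\gamma^2)^{1/2}$ one has $\sum_k1/\omega_k\le CN\ell$. Consequently

$$\langle-A\rangle_\phi=-\sum_k\frac{2\cos^2k}{\omega_k}\le e_N+CN\gamma^2\ell,\qquad |\langle S\rangle_\phi|=\sum_k\frac{\gamma}{2\omega_k}\le CN\gamma\ell .$$

It remains to bound the electric energy. Put $\rho_q=\sum_ne^{iqn}\nu_n$, whose mean vanishes unless $q\in\{0,\pi\}$. The occupied mode in the pair $(k,k+\pi)$ is fixed by the polar angle $\vartheta(k)$ of $(-2\cos k,\gamma)$. This angle has total variation at most $2\pi$ and satisfies $|\vartheta'|\le2/\gamma$. Wick's theorem gives, for $|q|\le\pi$,

$$\operatorname{Var}\rho_q\le C\sum_k|\vartheta(k+q)-\vartheta(k)|^2\le CN|q|\min\{1,|q|/\gamma\}.$$

Therefore $\sum_n\langle X_n^2\rangle=\sum_{q\ne0}\langle|\rho_q|^2\rangle/(4N\sin^2\frac q2)\le CN\ell$. Since $|\bar L|\le1$, the claim follows. ∎

### 3.2 Reduction to short rings

Let $H_N=-A+\sum_nv_n(L_n)$ on a ring of even length $N$, with ground energy $E_N$. Here $v_n$ depends only on the parity of $n$, and either grows quadratically or is infinite outside $[-\Lambda,\Lambda]$. Both $H$ and $H^\Lambda$ have this form. The Gibbs average is written $\langle\cdot\rangle_\beta$.

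**Lemma 2.** (a) $E_N/N\ge E_R/R$ for even $4\le R\le N$.

(b) Let $4\le\tau\le N$ be even and $\beta\ge\tau$. Define

$$z(\lambda)=\max_{R\text{ even},\ \tau\le R\le2\tau}e^{\tau RE_N/N}\operatorname{Tr}\big(e^{-\tau H_R}e^{\lambda L_n}\big).$$

Then $\langle e^{\lambda L_n}\rangle_\beta\le z(\lambda)$ and $\operatorname{Tr}e^{-\beta(H_N-E_N)}\le z(0)^{\lfloor N/\tau\rfloor}$.

*Proof.* Impose a temporary flux cutoff if there is none, and divide imaginary time into steps $\eta\le1$. Give a periodic history $x(t)$ of one link the weight

$$u(x)=\prod_tp\big(x(t+\eta)-x(t)\big)e^{-\eta v(x(t))},$$

where $p(0)=1$, $p(\pm1)=\eta$ and $p=0$ otherwise. Histories of neighbouring even and odd links are coupled by

$$Q(x,x')=\sqrt{u_{\rm even}(x)u_{\rm odd}(x')}\ \prod_t1\{x(t)-x'(t)\in\{0,1\}\}.$$

With $T=QQ^{\mathsf T}\ge0$, the Lie product formula gives $\operatorname{Tr}T^{N/2}\to\operatorname{Tr}e^{-\beta H_N}$ as $\eta\to0$. The temporary cutoff is then removed by monotone convergence. Part (a) follows from $\operatorname{Tr}T^{N/2}\le(\operatorname{Tr}T^{R/2})^{N/R}$ as $\beta\to\infty$.

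Every two-variable factor in these weights is a log-concave function of a difference. The weight $w$ of a space-time configuration thus obeys $w(x\vee y)w(x\wedge y)\ge w(x)w(y)$. By [14], increasing functions are positively correlated, and so are decreasing ones.

Choose $M=\lfloor N/\tau\rfloor$ links $n_j$ of the same parity as $n$, with cyclic gaps $R_j\in[\tau,2\tau]$. Translation invariance and $e^{-\beta(H_N-E_N)}\le e^{-\tau(H_N-E_N)}$ give

$$\langle e^{\lambda L_n}\rangle_\beta^M\le\langle e^{\lambda\sum_jL_{n_j}}\rangle_\beta\le e^{\tau E_N}\operatorname{Tr}\big(e^{-\tau H_N}e^{\lambda\sum_jL_{n_j}}\big).$$

Let $D$ multiply a history by $e^{\lambda x(0)}$, and use $Q^{\mathsf T}Q$ in place of $T$ if $n$ is odd. The last trace is the limit of $\operatorname{Tr}\prod_jD^{1/2}T^{R_j/2}D^{1/2}$. The trace of a product of positive matrices is at most the product of their traces, so the right side is at most $z(\lambda)^M$. Taking $\lambda=0$ in this last step gives the bound on the partition function. ∎

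### 3.3 Clipping the flux

**Lemma 3.** If $\Lambda\ge\max\{1,|\alpha|\}$ and $|\mu|\le\frac12$, then $E^\Lambda-E\le3\sum_n\Pr(|L_n|\ge\Lambda)$, with probabilities taken in the ground state $\psi$ of $H$.

*Proof.* The map $f(L)_n=\max\{-\Lambda,\min\{\Lambda,L_n\}\}$ preserves the constraint on neighbouring links. Take the trial state $\psi^f(L)=(\sum_{f(L')=L}\psi(L')^2)^{1/2}$.

A hop that raises $L'_n$, with $-\Lambda\le L'_n<\Lambda$, is mapped to a hop on the same link. By Cauchy–Schwarz, such hops contribute at least as much to $\langle A\rangle$ in $\psi^f$ as in $\psi$. The other hops have $|L_n|\ge\Lambda$ at both ends and contribute at most $2\sum_n\Pr(|L_n|\ge\Lambda)$ in $\psi$. The mass term changes by at most $2|\mu|\sum_n\Pr(|L_n|>\Lambda)$, and the electric energy does not increase. ∎

## 4 Gaussian decay of the electric flux

On a ring of length $R$, the trace $\operatorname{Tr}e^{-\tau H}$ is a sum over closed flux paths. Each hop carries a factor $dt$, and the diagonal part $V$ of $H$ carries $e^{-\int V\,dt}$. Let $\bar u$ be the time average of $\bar L$. Let $\Xi(\lambda)$ be the sum, over closed paths modulo global integer shifts, of

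$$\exp\Big(-\mu\int_0^\tau S\,dt+\lambda\big(L_n(0)-\bar u\big)\Big).$$

**Lemma 4.** For fixed $p>1$, $\tau\le R\le2\tau$ and $|\lambda|\le\sqrt R$,

$$\ln\Xi(\lambda)\le\frac{2\tau R}\pi+\frac{p\lambda^2}{4\pi^2}\ln R+C\big(1+\lambda^2+\mu^2R^2\ln R\big).$$

*Proof.* Let the hops occur at times $t_i$ and change the flux by $\sigma_i=\pm1$. A closed path has $\sum_i\sigma_i=0$, so

$$L_n(0)-\bar u=\frac{(-1)^n}4+X_n(0)+\frac1R\sum_i\sigma_i\Big(\frac{t_i}\tau-\frac12\Big).$$

Enlarge the sum to all closed occupation paths. Hölder's inequality with exponents $p$ and $p/(p-1)$ separates the mass factor, which is bounded by (6).

In the other factor, $\lambda$ is replaced by $\lambda'=p\lambda$, and left and right hops acquire time-dependent weights. The left and right hopping operators commute, since both are diagonal in momentum. With $s=\lambda'/2R$, this factor therefore equals

$$\operatorname{Tr}\big(e^{\tau'A}e^{\lambda'X_n}\big),\qquad \tau'=\tau\sinh(s)/s .$$

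By translation invariance take $X_n=\sum_{i=1}^R\frac{i-(R+1)/2}{R}\,\nu_i$. In the Slater state with occupied momenta $\mathcal K$, the expectation of $e^{\lambda'X_n}$ is a determinant of geometric sums. Up to phases that cancel, its entries are

$$\frac{\sinh(\lambda'/2)}{R\sinh\big(s+i(k'-k)/2\big)},\qquad k,k'\in\mathcal K .$$

Cauchy's determinant formula evaluates it as $\xi^{|\mathcal K|}\prod_{k<k'}e^{-u(k-k')}$, where

$$\xi=\frac{\sinh(\lambda'/2)}{R\sinh s},\qquad u(q)=\ln\Big(1+\frac{\sinh^2s}{\sin^2(q/2)}\Big)\ge0 .$$

When all modes are filled the determinant is 1. Hence $\frac12\sum_{q\ne0}u(q)=\ln\xi\le|\lambda'|/2$, and

$$\ln\langle\mathcal K|e^{\lambda'X_n}|\mathcal K\rangle=\frac12\sum_{k\in\mathcal K,\ k'\notin\mathcal K}u(k-k'). \tag{7}$$

For $\mathcal K=\mathcal F$, at most $2j$ pairs lie at circular distance $2\pi j/R$. Then (7) is at most

$$\sinh^2s\sum_{j=1}^{R/2}\frac j{\sin^2(\pi j/R)}\le\frac{\lambda'^2}{4\pi^2}\ln R+C\lambda^2 .$$

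Changing the occupation of one mode changes (7) by at most $|\lambda'|/2$. Summing over excited states thus multiplies the Fermi-sea term by at most

$$\prod_k\big(1+e^{|\lambda'|/2-2\tau'|\cos k|}\big)\le e^{C(1+\lambda^2)}.$$

Finally, $-\tau'e_R\le2\tau R/\pi+C(1+\lambda^2)$. Taking the $p$-th root and restoring the mass factor proves the lemma. ∎

**Proposition 1.** Fix $\delta>0$. For small $\gamma$, all $N\ge1/\gamma$, all $\beta\in[1/\gamma,\infty]$ and $0\le k\le\gamma^{-1/3}$, the Gibbs state of $H$ obeys

$$\Pr(|L_n|\ge k)\le\ell\,e^{-(1-\delta)\pi^2k^2/\ell}.$$

For finite $\beta\ge1/\gamma$, also $\operatorname{Tr}e^{-\beta(H-E)}\le e^{CN\gamma\sqrt\ell\ln\ell}$.

*Proof.* Apply Lemma 2(b) with $\tau$ the smallest even integer above $K/(\gamma\sqrt\ell)$, for a large fixed $K$. By Jensen's inequality, the electric action of a path is at least $\gamma^2\tau R(\bar u+\alpha)^2$. A global shift adds an integer to $\bar u$, and

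$$\sum_{j\in\mathbb Z}e^{\lambda(\bar u+j)-\gamma^2\tau R(\bar u+j+\alpha)^2}\le\Big(1+\sqrt{\frac\pi{\gamma^2\tau R}}\Big)\exp\Big(|\lambda\alpha|+\frac{\lambda^2}{4\gamma^2\tau R}\Big).$$

Lemmas 1 and 4 now give, for $|\lambda|\le\gamma^{-1/3}$,

$$\ln z(\lambda)\le\lambda^2\ell\Big(\frac p{4\pi^2}+\frac1{4K^2}\Big)+C(1+\lambda^2)+\tfrac12\ln\ell .$$

Choose $p$ close to 1 and $K$ large. Markov's inequality with $\lambda=\pm2\pi^2(1-\delta)k/\ell$ gives the tail bound, and $\lambda=0$ gives the trace bound. ∎

## 5 Repulsion from the cutoff

### 5.1 High points of the free field

Let $R$ be a multiple of 4. Label the modes of the XX ring by $k=\pm(\pi/2+2\pi r/R)$ with $|r|<R/4$. Let $\mathcal N$ be the sum of $|r|$ over all particles and holes relative to $\mathcal F$. Then

$$-A-e_R\ge8\mathcal N/R. \tag{8}$$

Embed the lattice Fock space in that of two chiral fermions with modes $r\in\mathbb Z+\frac12$, leaving the extra modes unexcited. The following facts are standard [15].

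- The operators $b_j^\dagger=j^{-1/2}\sum_rc^\dagger_{r+j}c_r$ for $j\ge1$, and $\bar b_j^\dagger$ for the other chirality, are independent canonical bosons.
- The space is a direct sum of bosonic Fock spaces, labelled by two integer charges $Q,\bar Q$.
- $\mathcal N=\sum_jj(b_j^\dagger b_j+\bar b_j^\dagger\bar b_j)+(Q^2+\bar Q^2)/2$.

**Lemma 5.** Fix $\lambda>0$ and an integer $I\ge3$, and put $\zeta=\lambda^2/4\pi^2$. There is a function $W\ge0$ of the occupations with the following properties as $R\to\infty$.

(a) $W=0$ unless $\max_nX_n\ge\big((1-2/I)\lambda/2\pi^2-o(1)\big)\ln R$.

(b) $W\le R^{-(1-2/I)\zeta+o(1)}\,R^{-1}\sum_ne^{\lambda X_n}$.

(c) Uniformly over half-filled unit vectors $\phi$ in the spectral subspace $\mathcal N\le(\ln R)^{5/4}$,

$$\|(1+\mathcal N)^{-1/2}(W-1)\phi\|\to0\ \text{ if }\zeta<2,\qquad \|(W-1)\phi\|\to0\ \text{ if }\zeta<1 .$$

*Proof. Construction.* Set $J_0=0$, $J_i=\lfloor R^{i/I}\rfloor$ and $J=J_{I-1}$. Write $\rho_j=\sum_ne^{2\pi ijn/R}\nu_n$. For $1\le i\le I-1$ and $y\in[0,2\pi]$, define

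$$Y_i(y)=\sum_{J_{i-1}<|j|\le J_i}\Big(1-\frac{|j|}J\Big)\frac{e^{-ijy}\rho_j}{R(1-e^{2\pi ij/R})}.$$

The sum $Y=\sum_iY_i$ is the Fejér mean of $X$. It is therefore a convex combination of the $X_n$, with weights whose average over $y$ is $1/R$.

Let $\Phi_i(y)$ be obtained by replacing $\rho_j$ with $\tilde\rho_j=\sqrt j(b_j^\dagger+\bar b_j)$ and $\rho_{-j}$ with $\tilde\rho_j^\dagger$, for $j>0$. These operators commute. In the boson vacuum $\Omega$, at imaginary time separation $t$, they are jointly Gaussian, different bands are independent, and

$$C_i(y,t)=\sum_{J_{i-1}<j\le J_i}v_je^{-jt}\cos jy,\qquad v_j=\frac{j(1-j/J)^2}{2R^2\sin^2(\pi j/R)}$$

is the covariance in band $i$. The $v_j$ decrease and $v_j\le C/j$. Direct summation and summation by parts give, for $i\ge2$,

$$\sigma_i^2:=C_i(0,0)=\frac{\ln R}{2\pi^2I}+O(1),\qquad |C_i(y,t)|\le\frac C{J_{i-1}d},\qquad d=|1-e^{-t+iy}| . \tag{9}$$

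Let $\Delta=(\ln R)^{2/3}$. Take a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, and set

$$w_1(x)=\chi(x/\Delta),\qquad w_i(x)=e^{\lambda x-\lambda^2\sigma_i^2/2}\,\chi\big((x-\lambda\sigma_i^2)/\Delta\big)\quad(i\ge2),$$

$$W=\int_0^{2\pi}\frac{dy}{2\pi}\prod_iw_i(Y_i(y)).$$

Property (a) follows from the supports of the $w_i$, and (b) from Jensen's inequality. Let $\widetilde W$ be the same expression with $\Phi_i$ in place of $Y_i$.

*Replacing fermions by bosons.* For $1\le|j|\le J$, the operators $\rho_j$ and $\tilde\rho_j$ agree on vectors with $\mathcal N\le R/4-J$. Indeed, any term present in only one of them connects two modes with $|r|>R/4-J$ and the same sign of $r$. Such modes are both filled or both empty, so the term vanishes.

Each factor raises $\mathcal N$ by at most $J$. Hence monomials of degree up to $D=\lfloor R/8J\rfloor$ agree on $\phi$. The boson number in $\phi$ is at most $n_0=(\ln R)^{5/4}$. For $s\in\mathbb R^{I-1}$, Taylor's theorem and the usual oscillator bounds give

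$$\|(e^{is\cdot Y}-e^{is\cdot\Phi})\phi\|\le\frac{2\|(s\cdot\Phi)^D\phi\|}{D!}\le2^{1+n_0/2}\Big(C|s|\sqrt{\frac{\ln R}D}\Big)^D ,$$

where $s\cdot Y=\sum_is_iY_i(y)$. Since $D\ge R^{1/I}/9$, this is smaller than any inverse power of $R$ when $|s|\le R^{1/(4I)}$. The Fourier transform of $\prod_iw_i$ is at most $C_kR^{C}(1+|s|)^{-k}$ for every $k$, with $C$ independent of $k$. Fourier inversion yields $\|(W-\widetilde W)\phi\|\to0$.

*Second moment.* All oscillators with $j>J_1$ are unexcited in $\phi$. Put $U(y)=\prod_{i\ge2}w_i(\Phi_i(y))$. A Gaussian shift and $\sigma_i=o(\Delta)$ show that $\langle\Omega|U(y)|\Omega\rangle\to1$. The two-point function

$$G(y,t)=\langle\Omega|U(y)e^{-t\mathcal N}U(0)|\Omega\rangle$$

is a product of nonnegative factors $G_i$. Dropping $\chi$, or bounding one copy of $w_i$ by its supremum, gives

$$G_i\le\min\big\{e^{\lambda^2C_i(y,t)},\ R^{\zeta/I+o(1)}\big\}.$$

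If $d\ge\ln R/J_1$, then (9) gives $G\le1+o(1)$. Otherwise let $i\le I-1$ be the largest index with $d<\ln R/J_{i-1}$. Bands above $i$ contribute $1+o(1)$, so $G\le R^{(i-1)\zeta/I+o(1)}$.

Under the probability measure $e^{-t}dt\,dy/2\pi$, the region with index $i$ has measure at most $R^{-2(i-1)/I+o(1)}$. For $\zeta<2$, the average of $G$ is thus at most $1+o(1)$. At $t=0$, the region has $dy$-measure at most $R^{-(i-1)/I+o(1)}$, so the same holds for the equal-time average when $\zeta<1$. Expanding the squared norms proves (c) with $\int U(y)\,dy/2\pi$ in place of $W$.

It remains to restore $w_1$. Since $\sum_jv_j/j\le C$, one has $\|\Phi_1(y)\phi\|\le C(\sqrt{n_0}+\sqrt{\ln R})=o(\Delta)$. Hence $\sup_y\|(1-w_1(\Phi_1(y)))\phi\|\to0$. The semigroup $e^{-t\mathcal N}$ factorises between the oscillators with $j>J_1$ and the rest, and $G\ge0$. The squared norm of the error is therefore at most the square of this supremum times the average of $G$, which tends to zero. ∎

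**Corollary.** Fix $c<c_*$ and $K$. For large $R$, every half-filled state $\psi$ supported on $\max_nX_n\le c\ln R$ has $\langle-A\rangle_\psi>e_R+K/R$.

*Proof.* The condition $\zeta<2$ means $\lambda/2\pi^2<c_*$. So $\lambda$ and $I$ can be chosen with $\zeta<2$ and $W\psi=0$. If the claim fails, (8) gives $\langle\mathcal N\rangle_\psi\le K/8$. The projection $\phi$ of $\psi$ on $\mathcal N\le(\ln R)^{5/4}$ then has norm tending to 1. However,

$$\|\phi\|^2=\langle\psi,(1-W)\phi\rangle\le(1+K/8)^{1/2}\,\|(1+\mathcal N)^{-1/2}(W-1)\phi\|\to0 .\qquad∎$$

### 5.2 The energy cost of the cutoff

**Proposition 2.** For every $\delta\in(0,c_*)$ there is $K$ with the following property. Let $R$ be a sufficiently large multiple of 4, $|\mu|\le1/(R\ln R)$ and $h=K/(R^2\ln R)$. On the truncated space of any ring of even length $N\ge R$, for any Λ and either sign,

$$H_0\mp h\sum_nL_n\ \ge\ N\Big[-\frac2\pi+\frac1{R^2}+h\big((c_*-\delta)\ln R-\Lambda\big)\Big]. \tag{10}$$

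*Proof.* By symmetry take the upper sign, and by Lemma 2(a) take $N=R$. Write $H_0=\frac12(-A)+\frac12(-A+2\mu S)$ and use (5). For large $R$,

$$H_0+h\sum_n(\Lambda-L_n)\ge e_R-\frac1R+\tfrac12(-A-e_R)+hR(\Lambda-\bar L). \tag{11}$$

The last two terms are nonnegative. Put $d=(c_*-\delta/2)\ln R$. Choose $\pi/2$-Lipschitz functions of $\bar L$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported on $\Lambda-\bar L\ge d-1$ and $\chi_2$ on $\Lambda-\bar L\le d$.

A hop changes $\bar L$ by $1/R$, and a configuration admits at most $R$ hops. Hence $\|A-\chi_1A\chi_1-\chi_2A\chi_2\|\le C/R$.

On the support of $\chi_1$, the last term of (11) is at least $hR(d-1)$. On the support of $\chi_2$, one has $\max_nX_n\le d+\frac14$. There the Corollary, applied to the associated occupation state, gives $\frac12(-A-e_R)\ge hRd$ for large $R$.

So (11) is at least $-2R/\pi+hRd-C/R$, with $C$ independent of $K$. The choice $K=2(C+1)/\delta$ gives (10). ∎

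## 6 Truncation errors towards the continuum limit

### 6.1 Vacuum energy: proof of Theorem 1

Lemma 3 and Proposition 1 give (3), the prefactor being absorbed by adjusting $\delta$.

For $\Lambda_0\le\Lambda\le c_*\ell$, set $\gamma'=e^{-\Lambda/c_*}\ge\gamma$. At fixed $\mu$ and $\alpha$, the energy $E^\Lambda$ increases with $\gamma$. Apply Lemma 1 and (3) at the coupling $\gamma'$. Together with the case $\Lambda>c_*\ell$, this gives

$$E^\Lambda/N\le-2/\pi+e^{-(2-o(1))\ell_*},\qquad \ell_*=\min\{\ell,\Lambda/c_*\}\to\infty. \tag{12}$$

Since $2/c_*=\sqrt2\pi$, the lower bound on $H_0$ in Lemma 1 yields the upper bound in (2).

For the lower bound, take $\delta'<\delta/2$ small, and let $R$ be the smallest multiple of 4 with $(c_*-\delta')\ln R\ge\Lambda$. Then $R\gamma$ is bounded by a positive power of $\gamma$. Averaging the two signs in (10) gives $E^\Lambda/N\ge-2/\pi+R^{-2}$. By Lemma 1,

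$$\varepsilon_\Lambda\ge R^{-2}-C\gamma^2\ell\ge R^{-2}/2 ,$$

which proves (2). ∎

### 6.2 Spectrum and real-time dynamics: proof of Theorem 2(i)

Let $\beta=1/\gamma$. The matrix elements of $e^{-\beta H^\Lambda}P_\Lambda$ lie between 0 and those of $e^{-\beta H}$, because they count a subset of the paths. The squared Hilbert–Schmidt norm of the difference in (4) is therefore at most

$$\operatorname{Tr}e^{-2\beta(H-E)}-\operatorname{Tr}e^{-2\beta(H^\Lambda-E)}=\operatorname{Tr}e^{-2\beta(H-E)}\cdot\Pr(\text{a closed path leaves the cutoff}).$$

Such a path either starts outside the cutoff or makes a hop that leaves it. With $\varrho$ the Gibbs state at $2\beta$, the expected number of hops from $L$ to $L'$ is $2\beta\varrho_{LL'}\le\beta(\varrho_{LL}+\varrho_{L'L'})$. The probability is thus at most $N(1+2\beta)\max_n\Pr(|L_n|\ge\Lambda)$.

By Proposition 1 this is at most $\gamma^{\pi^2c^2-2-o(1)}$, and the trace is $\gamma^{-o(1)}$. This proves (4). The statement on levels follows from the min–max principle.

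By polynomial approximation, (4) implies

$$\big\|f\big((H-E)/\gamma\big)-f\big((H^\Lambda-E)/\gamma\big)P_\Lambda\big\|\to0$$

for continuous compactly supported $f$, uniformly on compact families of such functions. Apply this to $\chi(x)$ and $e^{-it\gamma x}\chi(x)$, where $0\le\chi\le1$ and $\chi=1$ on $[0,B']$. Markov's inequality gives $\|(1-\chi((H-E)/\gamma))\psi\|^2\le B/B'$. It follows that $\chi((H^\Lambda-E)/\gamma)P_\Lambda\psi$ also has norm close to 1, and so is close to $P_\Lambda\psi$. Letting $B'\to\infty$ proves the statement on dynamics. ∎

### 6.3 Loss of the vacuum: proof of Theorem 2(ii)

The divergence of $(E^\Lambda-E)/\gamma$ follows from (2). The two kinds of states are distinguished by $\Theta=N^{-1}\sum_ne^{L_n}$. Fix a small $\delta>0$.

*Low-energy states of $H$.* Let $\langle H\rangle_\psi\le E+B\gamma$. Lemma 1, with $H_0$ split as in (11), gives $\langle-A\rangle_\psi\le e_N+C\gamma\ell$ and $\langle(\bar L+\alpha)^2\rangle_\psi\le C\ell$. By (8), $\langle\mathcal N\rangle_{\tilde\psi}\le C\ell$. So $\tilde\psi$ lies in $\mathcal N\le(\ln N)^{5/4}$ up to an error of norm $o(1)$.

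Apply Lemma 5 with $R=N$, $\lambda=1$ and $I$ large. By (c), $W\ge\frac12$ with probability tending to 1. By (b), with probability tending to 1,

$$\ln\Theta\ge(1-\delta)\,\ell/4\pi^2 . \tag{13}$$

*The truncated vacuum.* Here $\ell_*=\Lambda/c_*$. Apply Lemma 2(b) to $H^\Lambda$ with $\lambda=1$, $\beta\to\infty$ and $\ln\tau=(1-\delta)\ell_*+O(1)$. By (12), $e^{\tau RE^\Lambda/N}\le Ce^{-2\tau R/\pi}$. Drop the electric energy from the path sum on the short ring.

Paths with $|\bar u|\le6\delta\Lambda$ contribute at most $(2\Lambda+1)e^{6\delta\Lambda}\Xi(1)$.

For the other paths, use (10) at a scale $R'$ with $\ln R'=(1-2\delta)\ell_*+O(1)$. On the short ring it gives $H_0\mp h\sum_nL_n\ge R(-2/\pi-5\delta h\Lambda)$. Hence

$$H_0\mp\tfrac h2\sum_nL_n\ge\tfrac12H_0-R\big(1/\pi+\tfrac52\delta h\Lambda\big).$$

By (6), the trace of $e^{-\tau H_0/2}$ on the truncated space is at most $C\Lambda e^{\tau R/\pi}$. Paths with $\pm\bar u>6\delta\Lambda$ therefore contribute at most

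$$e^{\Lambda-3\delta\Lambda h\tau R}\operatorname{Tr}e^{-\tau(H_0\mp\frac h2\sum_nL_n)}\le C\Lambda\,e^{\Lambda+2\tau R/\pi-\delta\Lambda h\tau R/2}.$$

This is negligible, since $\Lambda h\tau R\ge(\tau/R')^2/C$ grows exponentially in $\ell$. Lemma 4 with $p=1+\delta$ now gives

$$\ln\langle\Theta\rangle\le\ell_*/4\pi^2+O(\delta\ell)+o(\ell),$$

with the implied constant independent of $\delta$.

Since $\ell_*/\ell\to c/c_*<1$, Markov's inequality shows that for small $\delta$ the event (13) has vanishing probability in the truncated vacuum. The overlap therefore tends to zero. ∎

### 6.4 Screening: proof of Theorem 3

Using the truncated vacuum at $\alpha=0$ as a trial state gives

$$\langle H_0\rangle\le E^\Lambda(\alpha)\le E^\Lambda(0)+CN\gamma^2\ell^2 .$$

By (12), $\langle H_0\rangle\le N(-2/\pi+R^{-2})$ for $\ln R=(1-\delta)\ell_*+O(1)$. Then (10) yields $|\langle\bar L\rangle|\le\Lambda-(c_*-\delta)\ln R$. As $\delta$ is arbitrary,

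$$|\langle\bar L\rangle|\le(c-c_*)_+\,\ell+o(\ell). \tag{14}$$

This settles $c\le c_*$.

For $c>c_*$, let $u$ be the integer closest to $-\alpha$ subject to $|u|\le\Lambda-(c_*+\delta)\ell$. Take the vacuum at $\alpha=0$ with cutoff $\Lambda-|u|$, in which $\langle\bar L\rangle=0$ by symmetry, and shift it by $u$. Lemma 1 and (3) give

$$E^\Lambda(\alpha)/N\le-2/\pi+C\gamma^2\ell+\gamma^2(u+\alpha)^2 .$$

Lemma 1 and Jensen's inequality give

$$E^\Lambda(\alpha)/N\ge-2/\pi-C\gamma^2\ell+\gamma^2(\langle\bar L\rangle+\alpha)^2 .$$

Hence $|\langle\bar L\rangle+\alpha|\le|u+\alpha|+C\sqrt\ell$. Combining this with (14) and letting $\delta\to0$ proves the theorem. ∎

## 7 Conclusions

The flux cutoff needed for the continuum limit of the Schwinger model is $(\sqrt2/\pi+o(1))\ln(1/ag)$. Storing a link therefore takes $\log_2\ln(1/ag)+O(1)$ qubits, and within this truncation scheme no fewer suffice.

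The results also make the observations reviewed in [1] precise. In lattice units, the energy error is exponentially small in Λ uniformly in the spacing, with optimal rate $\sqrt2\pi$. In physical units it is multiplied by $(ag)^{-2}$, so no fixed cutoff reproduces the continuum vacuum. The required growth is very slow: $c_*\ell\approx1.5$ at $ag=1/30$, which is consistent with the success of Λ = 3.

Several points remain open. The theorems are asymptotic and do not certify a particular small cutoff. The window $\Lambda=c_*\ell+o(\ell)$ is not resolved, and the exponent in (3) is only an upper bound for $c>c_*$. The excitation gaps below threshold are not determined. Finally, the proofs concern the hard cutoff for one flavour on a ring; cyclic truncations, quantum links and non-Abelian groups may have different thresholds.

## References

[1] M. C. Bañuls et al., *Simulating Lattice Gauge Theories within Quantum Technologies*, arXiv:1911.00003.

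[2] J. Kogut, L. Susskind, Phys. Rev. D **11**, 395 (1975).

[3] B. Buyens, S. Montangero, J. Haegeman, F. Verstraete, K. Van Acoleyen, arXiv:1702.08838.

[4] T. V. Zache, M. Van Damme, J. C. Halimeh, P. Hauke, D. Banerjee, arXiv:2104.00025.

[5] A. N. Ciavarella, S. Grieninger, C. W. Bauer, arXiv:2612.25302.

[6] Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, Y. Su, Quantum **6**, 816 (2022).

[7] A. N. Ciavarella, S. Hariprakash, J. C. Halimeh, C. W. Bauer, arXiv:2508.00061.

[8] D. Fang, Y. Tong, arXiv:2611.26720.

[9] Y. Liang, C. Qian, arXiv:2611.14188.

[10] E. Bolthausen, J.-D. Deuschel, G. Giacomin, Ann. Probab. **29**, 1670 (2001).

[11] J. Bricmont, A. El Mellouki, J. Fröhlich, J. Stat. Phys. **42**, 743 (1986).

[12] H. Sakagawa, Electron. J. Probab. **14**, 2310 (2009).

[13] J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[14] C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

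[15] D. C. Mattis, E. H. Lieb, J. Math. Phys. **6**, 304 (1965); F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

[16] N. Kistler, in Lecture Notes in Mathematics **2143** (Springer, 2015); N. Berestycki, Electron. Commun. Probab. **22**, no. 27 (2017).
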